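\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{{\mathsf T}}
\newcommand{\mK}{{\mathsf K}}
\newcommand{\mL}{{\mathsf L}}
\newcommand{\cl}{{\mathrm{cl}}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A Short Proof of Global Optimality for Non-Degenerate Stationary Points in $\mathcal H_\infty$ Output-Feedback Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct policy search for $\mathcal H_\infty$ output-feedback control minimizes a cost that is neither convex nor smooth. Tang and Zheng proved that every non-degenerate Clarke stationary point of this cost is nevertheless a global minimum. Their proof and its later versions lift the problem to a convex one by a nonlinear change of variables. We give a short, self-contained proof that needs no lifting, no bounded real lemma, and no certificate for the competing controller. One orthogonal projection shows that, at a non-degenerate stationary point, the cost is attained by a sinusoid that the controller either cannot see or cannot influence. No controller can then do better. The argument also gives the optimal cost in terms of the plant alone.
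\end{abstract}

\section{Introduction}

Direct policy search optimizes a closed-loop cost over the parameters of a controller. The resulting problems are nonconvex, but in several benchmark cases their stationary points are globally optimal. This holds for the linear quadratic regulator \cite{fazel} and for state-feedback $\mathcal H_\infty$ control \cite{guo}. For output-feedback $\mathcal H_\infty$ control, local methods go back to \cite{apkarian}, and a global guarantee was obtained by Tang and Zheng \cite{tang}: a Clarke stationary point is a global minimum whenever it is \emph{non-degenerate}, that is, whenever its cost has a bounded-real certificate with an invertible off-diagonal block.

The proof in \cite{tang} adapts the convex liftings of \cite{umenberger}. It equips a better controller with a certificate by the bounded real lemma, and shows that the change of variables of \cite{scherer,masubuchi} is a diffeomorphism onto the product of a matrix group and a convex set. It then pulls a line segment back to a descent curve and concludes by subdifferential regularity. Zheng, Pai and Tang \cite{partI,partII} developed this argument into the framework of extended convex lifting, and Soleymani and Jaillet \cite{soleymani} recently made it quantitative. Frequency-domain conditions have been used for the smooth LQG landscape \cite{lqg}, but all proofs of the $\mathcal H_\infty$ theorem that we know of rely on the lifting.

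In this paper, we prove the theorem by looking only at the stationary controller. Stationarity says that the gradients of finitely many peaks of the frequency response sum to zero. We show that non-degeneracy then produces a single peak with zero gradient, and that such a peak cannot be lowered by any controller. The certificate is used only to place all peaks, whatever their frequencies, in the kernel of one matrix, where they can be combined linearly.

The tools are classical. We use the rule of Danskin and Clarke for a maximum of smooth functions \cite{danskin,clarke75}, whose form for the $\mathcal H_\infty$ norm appears in \cite{apkarian}, and the affine description of the closed loop from \cite{gahinet}. We also use a matrix lemma from Rantzer's proof of the Kalman--Yakubovich--Popov lemma \cite{rantzer}; see \cite{you} for the related extraction of a worst-case sinusoid from a semidefinite program. Frequency-wise lower bounds are well known \cite{parrott}, as is their use to certify optimality \cite{bergeling}. The step that we believe to be new is Proposition~\ref{prop:projection}, which shows that a non-degenerate stationary point always attains such a bound. We include proofs of the classical facts, so the proof of the theorem depends on no cited result.

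Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:main} states the results and reduces the theorem to two propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent\textit{Notations.} We write $M^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm, and $(a,b)$ for the column vector obtained by stacking $a$ and $b$. Real matrices carry the trace inner product. The frequency axis $\Omega=\mathbb R\cup\{\infty\}$ is the one-point compactification of $\mathbb R$.

\section{Preliminaries and Problem Formulation}\label{sec:prelim}

\subsection{Formulation of $\mathcal H_\infty$ Control}

The plant and the controller are the real linear systems
\begin{equation}\label{eq:plant}
\begin{aligned}
\dot x&=Ax+B_1w+B_2u,\\
z&=C_1x+D_{11}w+D_{12}u,\\
y&=C_2x+D_{21}w,
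\end{aligned}
\qquad\qquad
\begin{bmatrix}u\\ \dot\xi\end{bmatrix}=\mK\begin{bmatrix}y\\ \xi\end{bmatrix},
\quad
\mK=\begin{bmatrix}D_\mK&C_\mK\\ B_\mK&A_\mK\end{bmatrix},
\end{equation}
where $x$ and $\xi$ both have dimension $n_x$. The closed loop from $w$ to $z$ has state $\chi=(x,\xi)$ and system matrix
\begin{equation}\label{eq:affine}
\begin{bmatrix}A_\cl(\mK)&B_\cl(\mK)\\ C_\cl(\mK)&D_\cl(\mK)\end{bmatrix}
=\begin{bmatrix}A&0&B_1\\0&0&0\\C_1&0&D_{11}\end{bmatrix}+\hat B\mK\hat C,
\quad
\hat B=\begin{bmatrix}B_2&0\\0&I\\D_{12}&0\end{bmatrix},\quad
\hat C=\begin{bmatrix}C_2&0&D_{21}\\0&I&0\end{bmatrix}.
\end{equation}
Note that $\hat C(\chi,w)=(y,\xi)$ is the input of the matrix $\mK$. We omit the argument $\mK$ when it is clear.

\subsection{Problem Statement: Nonsmooth Policy Optimization}

Let $\mathcal C$ be the open set of all $\mK$ for which $A_\cl(\mK)$ is Hurwitz. For $\mK\in\mathcal C$ and $\omega\in\Omega$, put
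\[
\Phi_\mK(\omega)=(j\omega I-A_\cl)^{-1},\qquad \Phi_\mK(\infty)=0,\qquad
\bT_\mK(\omega)=C_\cl\Phi_\mK(\omega)B_\cl+D_\cl .
\]
These functions are jointly continuous on $\mathcal C\times\Omega$. The problem is to minimize
\[
J(\mK)=\max_{\omega\in\Omega}\sigma_{\max}(\bT_\mK(\omega))
\]
over $\mK\in\mathcal C$, and the question is when a stationary point of $J$ solves it.

\subsection{Clarke Subdifferential}

For a locally Lipschitz function $f$ on an open set $O\subseteq\mathbb R^n$, define
\[
f^\circ(x;h)=\limsup_{x'\to x,\ t\downarrow0}\frac{f(x'+th)-f(x')}{t},\qquad
\partial f(x)=\{a:\langle a,h\rangle\le f^\circ(x;h)\text{ for all }h\}.
\]
The point $x$ is \emph{Clarke stationary} if $0\in\partial f(x)$. Every local minimum has this property. We need one standard fact \cite{danskin,clarke75}, whose proof is recalled in the Appendix.

\begin{lemma}\label{lem:max}
Let $\Theta$ be a compact metric space, and let $g$ and $\nabla_xg$ be continuous on $O\times\Theta$. Then $f(x)=\max_{\theta\in\Theta}g(x,\theta)$ is locally Lipschitz. If $0\in\partial f(x)$, then $0$ is a convex combination of finitely many gradients $\nabla_xg(x,\theta)$ with $g(x,\theta)=f(x)$.
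\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Basic Properties of the $\mathcal H_\infty$ Cost}

For $\mK\in\mathcal C$, define the following functions of $\omega\in\Omega$:
\[
\bE_\mK=\hat C\begin{bmatrix}\Phi_\mK B_\cl(\mK)\\ I\end{bmatrix},\qquad
\bF_\mK=\begin{bmatrix}C_\cl(\mK)\Phi_\mK& I\end{bmatrix}\hat B .
\]
The first is the response from $w$ to the input of $\mK$. The second is the response from a signal added at the output of $\mK$ to $z$. They satisfy a standard resolvent identity.

\begin{lemma}\label{lem:difference}
For all $\mK,\mL\in\mathcal C$, and at every frequency,
\begin{equation}\label{eq:difference}
\bT_\mL-\bT_\mK=\bF_\mK(\mL-\mK)\bE_\mL=\bF_\mL(\mL-\mK)\bE_\mK .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $\omega$ finite. Let $M_\mK$ be the matrix \eqref{eq:affine} with $A_\cl$ replaced by $A_\cl-j\omega I$. Then $M_\mL-M_\mK=\hat B(\mL-\mK)\hat C$, while
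\[
M_\mL\begin{bmatrix}\Phi_\mL B_\cl(\mL)\\ I\end{bmatrix}=\begin{bmatrix}0\\ \bT_\mL\end{bmatrix},\qquad
\begin{bmatrix}C_\cl(\mK)\Phi_\mK& I\end{bmatrix}M_\mK=\begin{bmatrix}0&\bT_\mK\end{bmatrix}.
\]
This gives the first equality. Exchanging $\mK$ and $\mL$ gives the second.
\end{proof}

For every $\omega\in\Omega$ and all complex vectors $w,v$, we have
\begin{equation}\label{eq:peak}
2\re v^*\bT_\mK(\omega)w\le J(\mK)\,(\|w\|^2+\|v\|^2).
\end{equation}
A \emph{peak} of $\mK$ is a triple $(\omega,w,v)$ with $(w,v)\ne0$ for which equality holds. Peaks exist: take a maximizing frequency and a top pair of singular vectors. To each peak we attach the vectors
\begin{equation}\label{eq:rs}
\chi=\Phi_\mK(\omega)B_\cl w,\qquad s=\bE_\mK(\omega)w=\hat C(\chi,w),\qquad r=\bF_\mK(\omega)^*v .
\end{equation}
We call the peak \emph{fixed} if $s=0$ or $r=0$. In the first case the controller does not see the disturbance $w$. In the second it cannot influence the output in the direction $v$.

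\subsection{Main Technical Results}

Following \cite{tang}, let
\[
\mathscr N(\mK,P,\gamma)=\begin{bmatrix}
A_\cl^\tr P+PA_\cl&PB_\cl&C_\cl^\tr\\
B_\cl^\tr P&-\gamma I&D_\cl^\tr\\
C_\cl&D_\cl&-\gamma I\end{bmatrix},\qquad
P=\begin{bmatrix}P_{11}&P_{12}\\P_{12}^\tr&P_{22}\end{bmatrix},
\]
where $P$ is real symmetric with $n_x\times n_x$ blocks. A controller $\mK\in\mathcal C$ is \emph{non-degenerate}, written $\mK\in\mathcal C_{\mathrm{nd}}$, if $\mathscr N(\mK,P,J(\mK))\preceq0$ for some $P\succ0$ with $P_{12}$ invertible.

\begin{theorem}\label{thm:main}
Let $\mK\in\mathcal C_{\mathrm{nd}}$ satisfy $0\in\partial J(\mK)$. Then $\mK$ has a fixed peak, and $\mK$ is a global minimum of $J$ over $\mathcal C$.
\end{theorem}

The second conclusion is \cite[Theorem 1]{tang}. In particular, every local minimum of $J$ that lies in $\mathcal C_{\mathrm{nd}}$ is global.

The fixed peak also identifies the optimal cost. Let $\gamma_y$ be the supremum of $\|C_1x+D_{11}w\|$ over complex vectors $x,w$ with $\|w\|=1$ such that
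\begin{equation}\label{eq:unseen}
C_2x+D_{21}w=0,\qquad\text{and}\qquad x=0\ \text{ or }\ Ax+B_1w\in j\mathbb R\,x,
\end{equation}
with $\gamma_y=0$ if there are none. This is the largest open-loop gain of a sinusoid that leaves no trace in $y$. Let $\gamma_u$ be the same quantity for the transposed plant, in which $A,B_i,C_i,D_{ik}$ are replaced by $A^\tr,C_i^\tr,B_i^\tr,D_{ki}^\tr$.

\begin{corollary}\label{cor:value}
Every stabilizing controller, of any order, has cost at least $\max\{\gamma_y,\gamma_u\}$. Every Clarke stationary point in $\mathcal C_{\mathrm{nd}}$ has exactly this cost.
\end{corollary}

\begin{remark}
We use neither the controllability and observability assumptions of \cite{tang} nor the positive definiteness of $P$. On the other hand, our argument does not give the descent curve of \cite{tang} or the estimates for approximately stationary points in \cite{soleymani}.
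\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

The first proposition expresses stationarity in terms of peaks. The second is the only place where non-degeneracy enters.

\begin{proposition}\label{prop:stationary}
The cost $J$ is locally Lipschitz on $\mathcal C$. If $0\in\partial J(\mK)$, then $\mK$ has $m\ge1$ peaks whose vectors \eqref{eq:rs} satisfy
\begin{equation}\label{eq:balance}
\sum_{i=1}^m r_is_i^*=0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:projection}
If $\mK\in\mathcal C_{\mathrm{nd}}$ has $m\ge1$ peaks satisfying \eqref{eq:balance}, then it has a fixed peak.
\end{proposition}

Together they give a fixed peak $(\omega,w,v)$ of $\mK$. Let $\mL\in\mathcal C$ be arbitrary. By \eqref{eq:difference},
\[
v^*(\bT_\mL-\bT_\mK)w=r^*(\mL-\mK)\bE_\mL w=v^*\bF_\mL(\mL-\mK)s
\]
at the frequency $\omega$, and this is zero because $r=0$ or $s=0$. Applying \eqref{eq:peak} to $\mL$, we get
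\[
J(\mK)(\|w\|^2+\|v\|^2)=2\re v^*\bT_\mL(\omega)w\le J(\mL)(\|w\|^2+\|v\|^2).
\]
Hence $J(\mK)\le J(\mL)$. \qed

\section{Technical Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:stationary}}

The cost $J(\mK)$ is the maximum of $g(\mK,\theta)=2\re v^*\bT_\mK(\omega)w$ over the compact set of triples $\theta=(\omega,w,v)$ with $\|w\|^2+\|v\|^2=1$, and the maximizers are peaks. By \eqref{eq:difference} and the continuity of $\bE_\mL$ in $\mL$,
\[
\nabla_\mK g(\mK,\theta)=2\re(rs^*)=rs^*+\bar r\bar s^*,
\]
with $r,s$ as in \eqref{eq:rs}. This gradient is jointly continuous, so Lemma~\ref{lem:max} applies. It shows that $J$ is locally Lipschitz and, at a stationary point, gives peaks and weights $\alpha_i>0$ with $\sum_i\alpha_i(r_is_i^*+\bar r_i\bar s_i^*)=0$. Since the system is real, $(-\omega_i,\bar w_i,\bar v_i)$ is also a peak, with vectors $\bar r_i,\bar s_i$. Adding these peaks to the list and scaling both members of the $i$th pair by $\sqrt{\alpha_i}$ gives \eqref{eq:balance}. \qed

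\subsection{Proof of Proposition~\ref{prop:projection}}

We use the following form of a lemma of Rantzer \cite{rantzer}. Its proof is also recalled in the Appendix.

\begin{lemma}\label{lem:rantzer}
If $G,Q\in\mathbb C^{n\times k}$, $k\ge1$, satisfy $GQ^*+QG^*=0$, then there is $c\ne0$ such that $Qc=0$, or $Gc=j\omega Qc$ for some real $\omega$.
\end{lemma}

Fix $P$ as in the definition of $\mathcal C_{\mathrm{nd}}$. Write $\mathscr N=\mathscr N(\mK,P,J(\mK))$, and let $P_2=\begin{bmatrix}P_{12}^\tr&P_{22}\end{bmatrix}$ be the second block row of $P$.

\medskip
\noindent\emph{Step 1: Peaks are null vectors of $\mathscr N$.}
Let $\omega\in\Omega$ and $(w,v)\neq0$. Put $\chi=\Phi_\mK(\omega)B_\cl w$, $\eta=A_\cl\chi+B_\cl w$ and $\zeta=(\chi,w,v)$. Then
\begin{equation}\label{eq:sinusoid}
\eta=j\omega\chi\quad\text{if }\omega\ne\infty,\qquad\qquad \chi=0\quad\text{if }\omega=\infty .
\end{equation}
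In both cases $\re\chi^*P\eta=0$, and therefore
\[
\zeta^*\mathscr N\zeta=2\re v^*\bT_\mK(\omega)w-J(\mK)(\|w\|^2+\|v\|^2).
\]
Since $\mathscr N\preceq0$, the triple $(\omega,w,v)$ is a peak if and only if $\mathscr N\zeta=0$.

For a peak, the first block row of $\mathscr N\zeta=0$ reads $A_\cl^\tr P\chi+P\eta+C_\cl^\tr v=0$. For finite $\omega$, this and \eqref{eq:sinusoid} give $P\chi=\Phi_\mK(\omega)^*C_\cl^\tr v$. The same equality holds for $\omega=\infty$, where both sides vanish. Thus
\begin{equation}\label{eq:r}
r=\hat B^\tr(P\chi,v).
\end{equation}
In particular, the last $n_x$ entries of $r$ are $P_2\chi$.

\medskip
\noindent\emph{Step 2: Projection.}
Let $X,H,W,V,R,S$ be the matrices whose $i$th columns are the vectors $\chi,\eta,w,v,r,s$ of the $i$th peak. By \eqref{eq:balance} and \eqref{eq:sinusoid},
\[
SR^*=0,\qquad HX^*+XH^*=0 .
\]
If $R=0$, each of the given peaks is fixed and we are done. Otherwise, let the columns of $U$ be an orthonormal basis of the range of $R^*$. Then $SU=0$, the matrix $RU$ is injective, and $RUU^*=R$. Since $P_2X$ consists of rows of $R$, we also have $P_2XUU^*=P_2X$. Hence $G=P_2HU$ and $Q=P_2XU$ satisfy
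\[
GQ^*+QG^*=P_2(HX^*+XH^*)P_2^\tr=0 .
\]
Take $c$ from Lemma~\ref{lem:rantzer}, put $d=Uc$, and now let $(\chi,\eta,w,v)=(Xd,Hd,Wd,Vd)$. By linearity,
\[
\eta=A_\cl\chi+B_\cl w,\qquad \mathscr N(\chi,w,v)=0,\qquad
\hat C(\chi,w)=Sd=0,\qquad \hat B^\tr(P\chi,v)=Rd\ne0 .
\]
By the choice of $c$, either $P_2\chi=0$, or $P_2(\eta-j\omega\chi)=0$ for some real $\omega$.

The last $n_x$ entries of $\chi$ are those of $\hat C(\chi,w)$, and the last $n_x$ entries of $\eta$ are $\begin{bmatrix}B_\mK&A_\mK\end{bmatrix}\hat C(\chi,w)$. Both are zero. On vectors of the form $(a,0)$, the matrix $P_2$ acts as $P_{12}^\tr$, which is injective. So either $\chi=0$, in which case we set $\omega=\infty$, or $\eta=j\omega\chi$. In both cases $\chi=\Phi_\mK(\omega)B_\cl w$.

Finally, $(w,v)\ne0$, since otherwise $\chi=0$ and $Rd=0$. By Step 1, $(\omega,w,v)$ is a peak. It is fixed because $s=\hat C(\chi,w)=0$. \qed

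\subsection{Proof of Corollary~\ref{cor:value}}

Let $x,w$ satisfy \eqref{eq:unseen} with frequency $\omega$, where $\omega=\infty$ if $x=0$. Under a stabilizing controller of any order, the state $\chi=(x,0)$ gives $y=0$, $u=0$ and $\dot\xi=0$. Hence $\chi=\Phi_\mK(\omega)B_\cl w$ and $\bT_\mK(\omega)w=C_1x+D_{11}w$, so the cost is at least $\gamma_y$. The transposed plant with controller $\mK^\tr$ has the transposed closed loop and the same cost, so the cost is also at least $\gamma_u$.

Now let $\mK\in\mathcal C_{\mathrm{nd}}$ be stationary, and let $(\omega,w,v)$ be a fixed peak. If $s=0$, then $y$, $\xi$ and $u$ vanish, so $\chi=(x,0)$ with $x,w$ satisfying \eqref{eq:unseen}. Thus $\|\bT_\mK(\omega)w\|\le\gamma_y\|w\|$, and equality in \eqref{eq:peak} gives $J(\mK)\le\gamma_y$. If $r=0$, then $(-\omega,v,w)$ is a peak of the transposed closed loop whose vector $s$ is $\bF_\mK(\omega)^*v=0$. The same argument gives $J(\mK)\le\gamma_u$. \qed

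\section{Examples}\label{sec:examples}

Corollary~\ref{cor:value} helps to decide whether a plant has a non-degenerate stationary point at all. We illustrate both outcomes with
\[
\dot x=-x+w_1+u,\qquad z=(x,u).
\]

First let $y=x$ and $w=w_1$. The definition gives $\gamma_u=\sup_\omega(2+\omega^2)^{-1/2}=1/\sqrt2$. The stabilizing controller $u=-y$, $\dot\xi=y-\xi$ has $\bT_\mK(\omega)=(1,-1)/(2+j\omega)$, so it attains this bound and is stationary. For $\gamma=1/\sqrt2$ and $\chi^\tr P\chi=\sqrt2\,(x^2+(x-\xi)^2)$, we have
\[
2\chi^\tr P(A_\cl\chi+B_\cl w)+\gamma^{-1}\|z\|^2-\gamma w^2=-\gamma\,(w-4x+2\xi)^2\le0 .
\]
By a Schur complement, the controller is non-degenerate. Its fixed peak is $\omega=0$, $w=1$, $v=(1,-1)/\sqrt2$, for which \eqref{eq:r} gives $r=0$.

Next let $y=x+w_2$ and $w=(w_1,w_2)$, which is the plant of the numerical experiment in \cite{tang}. Here $\gamma_y=\gamma_u=1/\sqrt2$. By \cite[Theorem 3]{dgkf}, a cost below $\gamma$ is achievable for this plant only if the two $\mathcal H_\infty$ Riccati equations have stabilizing solutions $X_\infty,Y_\infty\ge0$ with $X_\infty Y_\infty<\gamma^2$. Both equations read $(\gamma^{-2}-1)X^2-2X+1=0$, and for $\gamma=\sqrt3-1$ the stabilizing solution is $X=\gamma$. Every controller therefore has cost at least $\sqrt3-1>1/\sqrt2$. By Corollary~\ref{cor:value}, every Clarke stationary point for this plant is degenerate.

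\section{Conclusions}\label{sec:conclusion}

A non-degenerate Clarke stationary point of the $\mathcal H_\infty$ output-feedback cost is globally optimal because one of its peaks is beyond the reach of every controller. This gives a short proof of the theorem of Tang and Zheng. It also shows that such points can exist only when the optimal cost equals the frequency-wise bound $\max\{\gamma_y,\gamma_u\}$. For all other plants, optimality certificates for direct policy search will have to cover degenerate controllers.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:max}}

The gradient $\nabla_xg$ is bounded on the product of $\Theta$ and any closed ball in $O$, so $f$ is locally Lipschitz. The set $\Gamma$ of gradients at maximizers of $g(x,\cdot)$ is compact, and so is its convex hull. If this hull misses $0$, there is $h$ with $\langle a,h\rangle<0$ for all $a\in\Gamma$. Choose $x_k\to x$ and $t_k\downarrow0$ realizing $f^\circ(x;h)$, and let $\theta_k$ maximize $g(x_k+t_kh,\cdot)$. Along a subsequence, $\theta_k$ converges to a maximizer $\theta$ of $g(x,\cdot)$. By the mean value theorem,
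\[
\frac{f(x_k+t_kh)-f(x_k)}{t_k}\le\frac{g(x_k+t_kh,\theta_k)-g(x_k,\theta_k)}{t_k}\longrightarrow\langle\nabla_xg(x,\theta),h\rangle<0 .
\]
Hence $f^\circ(x;h)<0$, and $0\notin\partial f(x)$. \qed

\subsection*{B. Proof of Lemma~\ref{lem:rantzer}}

The hypothesis says that $(G+Q)(G+Q)^*=(G-Q)(G-Q)^*$. So the map $(G-Q)^*a\mapsto(G+Q)^*a$ is a well-defined isometry, and it extends to a unitary matrix $Z^*$ on $\mathbb C^k$. Thus $G+Q=(G-Q)Z$. Let $Zc=\lambda c$ with $c\ne0$ and $|\lambda|=1$. Then $(\lambda-1)Gc=(\lambda+1)Qc$. If $\lambda=1$, then $Qc=0$. Otherwise $(\lambda+1)/(\lambda-1)=j\omega$ with $\omega$ real. \qed

\end{document}
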